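# SQUARE ROOT PENALTY: OPTIMAL ADAPTIVE RATES IN MULTITASK CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

We study classification from many source samples whose relevance to a target task is unknown. In general, no procedure can match an oracle that is able to rank the sources. We determine the best rate that can be attained instead, for any number of sources, any common sample size, any margin parameter and any list of transfer exponents. A single classifier, based on a block-wise square root penalty, attains this rate up to a logarithmic factor without knowing the margin or the exponents.

**1. Introduction.** Suppose that we observe $N$ source samples, each made of $n$ i.i.d. labeled examples, from distributions $P_1,\dots,P_N$ on $\mathcal X\times\{0,1\}$. We also observe $n_0\ge0$ i.i.d. examples from a target distribution $P_0$. The samples are independent. The tasks are related through a class $\mathcal H$ of classifiers: one member $h^*$ minimizes all the risks $R_t(h)=P_t(h(X)\ne Y)$ over $\mathcal H$. Write

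$$e_t(h)=R_t(h)-R_t(h^*),\qquad t=0,\dots,N.\tag{1.1}$$

The aim is to find a classifier with small target excess risk $e_0$.

This model is due to Hanneke and Kpotufe (2022). It has two kinds of parameters. The *margin parameter* $\kappa\ge1$ measures how sharply $h^*$ is identified within a task [Mammen and Tsybakov (1999), Tsybakov (2004)]. The *transfer exponent* $\rho_t$ measures how well $e_t$ controls $e_0$, a small exponent indicating a useful source [Hanneke and Kpotufe (2019)]. Hanneke and Kpotufe (2022) showed that, up to logarithmic factors, the minimax rate is

$$\min_j\ \bar n_j^{-\kappa/((2\kappa-1)\bar\rho_j)}.\tag{1.2}$$

Here $\bar n_j$ is the total size of the $j$ samples with smallest exponents, and $\bar\rho_j$ is their mean exponent, weighted by sample size. The rate (1.2) can be attained if the ranking of the exponents is known. For $\kappa=1$ it is also attained by *pooling*, that is, by empirical risk minimization on the union of the samples. However, they proved that for $n<2\kappa-1$ no procedure using only the data attains it in general. Hanneke and Xu (2026) extended this impossibility to arbitrarily large $n$ and raised the question of optimal adaptivity. What is the best rate when the ranking is unknown, and which procedure attains it? To our knowledge, this has remained open.

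We answer both parts of the question, up to a logarithmic factor. The optimal rate is explicit. For example, let $m\le n^{\kappa-1}$ sources have exponent 1, let nothing be assumed about the exponents of the others, and let $n_0=0$. Then the rate (1.2) has to be multiplied by

$$\min(m,N/m)^{(\kappa-1)/(2\kappa-1)}.$$

Pooling is thus optimal for $m\ge\sqrt N$. Below this threshold, the $m$ unidentified sources are worth $m^{1/\kappa}$ identified ones. When the samples are small, further regimes appear, with exponents given by a recursion.

The method starts from the idea of Tsybakov and van de Geer (2005), who considered one sample and classifiers defined by an edge function. Their penalty is a sum over blocks of square roots of $\ell_1$-norms. It dominates the stochastic error and does not involve $\kappa$. The margin condition enters only in the proof, where it turns a square root bound into a rate. We apply a penalty of this form to votes comparing two classifiers. The resolution levels of a wavelet basis are replaced by the number of points in a sample at which the two classifiers disagree. The new step is to link the inequalities obtained at different levels through the margin condition.

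Several other ingredients are borrowed. Estimation through pairwise tests follows Birgé (2006). Square root constraints on single and pooled samples were used by Hanneke and Kpotufe (2019, 2022), and the second of these papers also uses random mixtures of two-point tasks for its impossibility theorem. A threshold at $\sqrt N$ is familiar from sparse detection [Donoho and Jin (2004)].

We treat sources of equal size and exponents $\rho_t\ge1$. The VC dimension is regarded as fixed: our upper bound is polynomial in it, and we do not claim that this dependence, or the power of the logarithm, is sharp. The lower bound has no logarithmic loss.

Section 2 describes the classifier and Section 3 lists the assumptions. The main inequality is in Section 4. Section 5 derives the rate and states the matching lower bound. Section 6 works out a special case, and Section 7 contains the proofs.

**2. Definition of the adaptive classifier.** A *voter* is either one observation or one whole source sample. Given classifiers $g$ and $h$, it votes $+1$ if $h$ makes fewer errors than $g$ on its data, $-1$ if $h$ makes more, and $0$ in case of a tie. We use the following $N+n+2$ *blocks* of voters.

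- For each $t=0,\dots,N$, one block consists of the observations in sample $t$.
- The pooled block consists of all $nN$ source observations.
- For each $k=1,\dots,n$, the block of *level* $k$ consists of the $N$ source samples. In this block, a sample's vote is replaced by $0$ unless it contains at least $k$ observations at which $g$ and $h$ differ.

Let $v_{j,l}(g,h)$ be the vote of the $j$th voter in block $l$. For a collection $\mathcal A$ of blocks, possibly empty, define

$$\operatorname{Pen}_{\mathcal A}(g,h)=\lambda\sum_{l\in\mathcal A}\sqrt{\sum_j|v_{j,l}(g,h)|}\tag{2.1}$$

and

$$T(g)=\max_{h\in\mathcal H}\max_{\mathcal A}\Big\{\sum_{l\in\mathcal A}\sum_jv_{j,l}(g,h)-\operatorname{Pen}_{\mathcal A}(g,h)\Big\}.\tag{2.2}$$

Our classifier is any

$$\hat h\in\arg\min_{g\in\mathcal H}T(g).\tag{2.3}$$

The extrema are attained, since the votes take finitely many values. The parameter $\lambda$ is given in Theorem 1.

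The reason for the levels is as follows. By the margin condition, a source on which $h$ and $h^*$ often disagree cannot be very noisy. Raising $k$ therefore removes the noisiest voters first.

**3. Notation and assumptions.** Put $q_t(h)=P_t(h(X)\ne h^*(X))$, and let $\sigma\ge2$ be a constant.

ASSUMPTION A. The classifier $h^*\in\mathcal H$ minimizes each $R_t$ over $\mathcal H$. For some unknown $\kappa\in[1,\infty)$,

$$q_t(h)\le\sigma e_t(h)^{1/\kappa},\qquad h\in\mathcal H,\quad t=0,\dots,N.\tag{3.1}$$

This is also known as the Bernstein condition with exponent $1/\kappa$. It does not require $h^*$ to be a Bayes rule.

ASSUMPTION B. The class $\mathcal H$ has VC dimension at most $d$, where $d\ge1$. To avoid questions of measurability, we take it to be countable.

ASSUMPTION C. For some unknown $\rho_1,\dots,\rho_N\in[1,\infty]$,

$$e_0(h)\le\sigma e_t(h)^{1/\rho_t},\qquad h\in\mathcal H,\quad t=1,\dots,N.\tag{3.2}$$

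The condition is void when $\rho_t=\infty$.

Throughout we write

$$s=\kappa-1,\qquad r=2\kappa-1,\qquad \Gamma=Nn^{-2s}.$$

Let $\kappa_0=\lfloor\kappa\rfloor$ and $f=\kappa-\kappa_0$. Define $\omega_0,\omega_1,\dots$ by

$$\begin{aligned}\omega_k&=1-k/r,&&0\le k\le\kappa_0,\\2\omega_k&=f\omega_{k-\kappa_0}+(1-f)\omega_{k-\kappa_0+1},&&k>\kappa_0.\end{aligned}\tag{3.3}$$

When $\kappa_0=1$, the second line is solved for $\omega_k$. Set

$$B_k=n^s\Gamma^{\omega_k/2},\qquad\text{so that }B_1=(nN)^{s/r}.$$

Let $\mathcal K$ be the set of vectors $a\in[0,\infty)^N$ such that

$$\sum_ta_t\le B_1,\tag{3.4}$$

$$\sum_t\min(a_t,1)^k\le B_k,\qquad k=2,\dots,n,\tag{3.5}$$

$$\sum_{t:\,a_t>1}a_t^r\le n^s.\tag{3.6}$$

Decreasing the coordinates of a vector in $\mathcal K$ keeps it in $\mathcal K$. The sequence $\omega_k$ is nonnegative and nonincreasing (Lemma 1). Hence, if $\Gamma\le1$, then $B_k\ge B_1$ and (3.5) follows from (3.4). If $\Gamma\ge1$, then $B_k\ge n^s$.

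**4. An inequality for the excess risks.** For $\delta\in(0,1)$ let

$$L=d\log\big(3(nN+n_0)\big)+\log(1/\delta).$$

THEOREM 1. *Let Assumptions A and B hold, and take $\lambda=C_0\sqrt L$ for a suitable universal constant $C_0$. There is a constant $C\ge1$, depending only on $\kappa$ and $\sigma$, such that the following holds with $\Lambda=CL^{\kappa+2}$. With probability at least $1-\delta$,*

$$e_0(\hat h)\le\Lambda n_0^{-\kappa/r}\qquad\text{and}\qquad\frac n\Lambda\big(e_1(\hat h),\dots,e_N(\hat h)\big)\in\mathcal K.\tag{4.1}$$

The first bound is void if $n_0=0$. Constraint (3.4) is the guarantee that pooling would give. Constraints (3.5) and (3.6) come from the levels. They limit how far the excess risk can concentrate on a minority of the sources. The theorem does not use Assumption C, so it can be combined with any other relation between sources and target.

**5. Minimax adaptation.** Fix a list $\rho=(\rho_1,\dots,\rho_N)$. Let $\mathcal P(\kappa,\rho)$ be the class of all $(P_0,\dots,P_N)$ that satisfy Assumption A and, *after some permutation of the sources*, Assumption C. With the convention $\varepsilon^\infty=0$, define

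$$\varepsilon^*=\sup\Big\{\varepsilon\in[0,1):\ \varepsilon\le n_0^{-\kappa/r},\ \ (n\varepsilon^{\rho_1},\dots,n\varepsilon^{\rho_N})\in\mathcal K\Big\}.\tag{5.1}$$

THEOREM 2. *Let Assumption B hold, and let $\lambda$ and $\Lambda$ be as in Theorem 1. Then, for all $\kappa$ and $\rho$,*

$$\sup_{\mathcal P(\kappa,\rho)}\mathbf P\big(e_0(\hat h)>\sigma\Lambda\varepsilon^*\big)\le\delta.\tag{5.2}$$

THEOREM 3. *Suppose that $\mathcal H$ has at least three elements. There is $c>0$, depending only on $\kappa$, such that for all $n,N\ge1$, $n_0\ge0$ and $\rho$,*

$$\inf_{\tilde h}\sup_{\mathcal P(\kappa,\rho)}\mathbf P\big(e_0(\tilde h)\ge c\varepsilon^*\big)\ge\frac14.\tag{5.3}$$

*The infimum is over all estimators, including randomized ones and those with values outside $\mathcal H$.*

REMARK 1. Any rate that is symmetric in the exponents, as (1.2) is, and that is attained without knowing their order must be at least $c\varepsilon^*$. This holds even if $\kappa$ and the unordered list $\rho$ are given. The classifier $\hat h$ uses neither, and attains $\varepsilon^*$ up to the factor $\sigma\Lambda$ for all of them at once. In this sense $\varepsilon^*$ is the optimal adaptive rate.

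**6. Informative and uninformative sources.** In this section $n_0=0$, exactly $m\ge1$ exponents equal a finite number $\rho_*$, and the others are infinite. With the ranking known, the rate is $(nm)^{-\kappa/(r\rho_*)}$.

COROLLARY 1. *If $\min(m,\sqrt N)\le n^{\kappa-1}$, then*

$$\varepsilon^*=\Big\{(nm)^{-\kappa}\min(m,N/m)^{\kappa-1}\Big\}^{1/(r\rho_*)}.\tag{6.1}$$

For $\kappa>1$, adaptation thus has an unbounded cost as soon as $m$ and $N/m$ tend to infinity, however slowly compared with $n$. Polynomially many sources suffice for a polynomial cost. On the other hand, for $m\le\sqrt N$ the rate is

$$(nm^{1/\kappa})^{-\kappa/(r\rho_*)},$$

which does not depend on $N$. The rate of pooling keeps deteriorating polynomially in $N$; see Remark 2.

The next corollary concerns many small samples.

COROLLARY 2. *Let $n$ be fixed, and let $m=\lceil N^\alpha\rceil$ with $0<\alpha\le1$. Then, as $N\to\infty$,*

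$$\varepsilon^*\asymp N^{-\psi/\rho_*},\qquad\psi=\max_{1\le k\le n}\frac{(\alpha-\omega_k/2)_+}{k}.\tag{6.2}$$

The target can therefore be learned consistently from the sources alone if and only if $\alpha>\omega_n/2$. For $\kappa=2$ this reads $\alpha>2^{1-n}/3$, whereas pooling requires $\alpha>1/3$. In this case each additional observation per source halves the critical exponent.

**7. Proofs.** Lemma 1 describes the sequence $\omega_k$ through a convex function. Lemma 2 gives the behavior of one vote, and Lemma 3 shows that the penalty dominates the stochastic error. Together they yield one inequality for each block. At low levels these inequalities relate different moments of the disagreement rates, and the convex function of Lemma 1 describes their extremal solution. In the lower bound, its supporting lines specify the sources that conceal the informative ones.

LEMMA 1. *Let $\varphi$ be the piecewise affine function on $[0,\infty)$ with nodes $(0,1)$ and $(j+s,\omega_j/2)$, $j\ge1$. Then $\varphi$ is convex, with slopes in $[-1/r,0]$. For all integers $k\ge0$, we have $\varphi(k)=\omega_k$ and $0\le\omega_k\le2^{1-k/\kappa}$.*

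PROOF. Since $\omega_1/2=1-\kappa/r$, we have $\varphi(z)=1-z/r$ on $[0,\kappa]$. For $k>\kappa_0$,

$$k=f(k-\kappa_0+s)+(1-f)(k-\kappa_0+1+s),\tag{7.1}$$

so (3.3) says that $\varphi(k)=\omega_k$.

Let $-b_j$ be the slope on $[j+s,j+s+1]$ for $j\ge1$, and put $b_j=1/r$ for $j\le0$. Then

$$2b_j=\varphi(j)-\varphi(j+1)=fb_{j-\kappa_0}+(1-f)b_{j-\kappa_0+1},\qquad j\ge1.$$

If $\kappa_0=1$, this gives $b_j=fb_{j-1}/(1+f)$. If $\kappa_0\ge2$, it gives $b_1=b_0/2$ and, by induction, $0\le b_j\le b_{j-1}$. This proves the claims about the slopes.

Finally, (3.3) gives $\omega_k\ge0$ by induction. By monotonicity it also gives $\omega_k\le\omega_{k-\kappa_0}/2$ for $k>\kappa_0$, which implies the last bound. $\square$

LEMMA 2. (i) *Let $K$ be binomial with parameters $n,q$, and put $\nu=nq$. For $1\le k\le n$,*

$$\Big(\frac12\min\Big(1,\frac\nu{2k}\Big)\Big)^k\le\mathbf P(K\ge k)\le\frac{\nu^k}{k!}.$$

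*If $\nu\ge8$, then $\mathbf P(K\ge\nu/2)\ge1/2$.*

(ii) *If $S$ is a sum of $j\ge1$ i.i.d. signs with mean $\gamma\ge0$, then $\mathbf E\operatorname{sign}(S)\ge\frac14\min(1,\gamma\sqrt j)$.*

PROOF. (i) For the lower bound, take $k$ disjoint groups of $\lfloor n/k\rfloor\ge n/(2k)$ trials and require a success in each. The upper bound is a union bound. The last claim follows from Chebyshev's inequality.

(ii) Denote the expectation by $F_j(\gamma)$. For $j=2i+1$,

$$F_j'(\gamma)=j\binom{2i}{i}4^{-i}(1-\gamma^2)^i.$$

This is nonnegative, and at least $\sqrt{j/8}$ when $\gamma^2\le1/j$. As $F_j(0)=0$, we get $F_j(\gamma)\ge8^{-1/2}\min(1,\gamma\sqrt j)$. For even $j$, deleting a random term preserves the sign of a nonzero sum and breaks a tie fairly. Thus $F_j=F_{j-1}$, and $j-1\ge j/2$. $\square$

For $h\in\mathcal H$ put

$$V_l(h)=\sum_jv_{j,l}(h,h^*),\qquad U_l(h)=\sum_j|v_{j,l}(h,h^*)|.$$

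Let $\bar V_l(h)$ and $\bar U_l(h)$ be their expectations for fixed $h$. Given the number of disagreements between $h$ and $h^*$ in sample $t$, the loss differences at those observations are i.i.d. signs with mean $e_t(h)/q_t(h)\ge0$. By Lemma 2(ii), we therefore have $0\le\bar V_l(h)\le\bar U_l(h)$ for every block.

LEMMA 3. *Under Assumptions A and B, there are universal constants $C_0,C_1$ such that, for $\lambda=C_0\sqrt L$, with probability at least $1-\delta$,*

$$\bar V_l(\hat h)\le C_1\sqrt{L\bar U_l(\hat h)}\qquad\text{for all blocks }l.\tag{7.2}$$

PROOF. We use the classical symmetrization argument for relative deviations [see Vapnik (1998)]. Fix a block and omit $l$ and $h$ from the notation. Let $\zeta_j$ stand either for the votes or for their absolute values. These variables are independent, and $\sum_j\zeta_j^2=U$. Primes refer to an independent copy of the data.

For fixed $h$, Chebyshev's and Markov's inequalities show that, with probability at least $1/2$,

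$$\Big|\sum_j(\zeta_j'-\mathbf E\zeta_j)\Big|\le2\sqrt{\bar U}\qquad\text{and}\qquad U'\le4\bar U.$$

Suppose that some $h$ satisfies $|\sum_j(\zeta_j-\mathbf E\zeta_j)|>(2+3x)\sqrt{U+\bar U}$. Since $\sum_j(\zeta_j-\zeta_j')^2\le2U+2U'$, with conditional probability at least $1/2$ this $h$ also satisfies

$$\Big|\sum_j(\zeta_j-\zeta_j')\Big|>x\Big(\sum_j(\zeta_j-\zeta_j')^2\Big)^{1/2}.\tag{7.3}$$

Exchanging the data of voter $j$ with their copy changes the sign of the $j$th term. By Sauer's lemma, $\mathcal H$ has at most $(2(nN+n_0)+1)^d$ restrictions to the doubled data. For each restriction, Hoeffding's inequality bounds the probability of (7.3) under random exchanges by $2e^{-x^2/2}$.

Take $x$ to be a large multiple of $\sqrt L$ and sum over the blocks. With probability at least $1-\delta$, for all $l$ and $h$,

$$\max(|V-\bar V|,|U-\bar U|)\le C\sqrt{L(U+\bar U)}.\tag{7.4}$$

In this proof $C$ denotes universal constants. On the event (7.4), we have $\bar U\le2U+CL$ and $U\le2\bar U+CL$.

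If $U\ge L$, then (7.4) and $\bar V\ge0$ give $-V\le C\sqrt{LU}$. If $U<L$, then $-V\le U\le\sqrt{LU}$. The votes are antisymmetric in the two classifiers, so $T(h^*)=0$ when $C_0$ is large enough.

It follows that $T(\hat h)=0$, and hence $V_l(\hat h)\le\lambda\sqrt{U_l(\hat h)}$ for all $l$. By (7.4), $\bar V\le C(\sqrt{L\bar U}+L)$ at $\hat h$. This proves (7.2) if $\bar U\ge L$. Otherwise use $\bar V\le\bar U$. $\square$

PROOF OF THEOREM 1. We work on the event (7.2). Constants $C$ may now depend on $\kappa$ and $\sigma$. For each source write

$$a_t=ne_t(\hat h),\qquad\nu_t=nq_t(\hat h),\qquad\gamma_t=a_t/\nu_t.$$

Sources with $\nu_t=0$ have $a_t=0$ and contribute nothing to (7.2), so we discard them. If none remains, the assertion about $\mathcal K$ is trivial. Assumption A gives

$$\sigma^{-\kappa}(\nu_t/n)^s\le\gamma_t\le1.\tag{7.5}$$

*Step 1: blocks of observations.* For the target block, (7.2) and (3.1) give $n_0e_0(\hat h)^{2-1/\kappa}\le CL$. This proves the first part of (4.1).

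Let $\bar e$ be the average source excess risk of $\hat h$. For the pooled block, Jensen's inequality gives in the same way $nN\bar e^{\,2-1/\kappa}\le CL$. Using also the single source blocks, we have

$$\sum_ta_t\le CLB_1,\qquad a_t^2\le CL\nu_t.\tag{7.6}$$

For the remaining blocks, let $p_{t,k}$ be the probability that a binomial variable with parameters $n,\nu_t/n$ is at least $k$. By Lemma 2(ii) and (7.2),

$$\sum_tp_{t,k}\min(1,\gamma_t\sqrt k)\le C\Big(L\sum_tp_{t,k}\Big)^{1/2},\qquad1\le k\le n.\tag{7.7}$$

Put $k_1=\lceil4L\rceil$.

*Step 2: high levels.* Let $k\ge k_1$, and suppose that some source has $2k\le\nu_t<4k$. Then $k\le n$, and every such source has $p_{t,k}\ge1/2$. Define

$$J=\{t:\nu_t>k/6\},\qquad P=\sum_{t\in J}p_{t,k},\qquad A=\sum_{t\in J}p_{t,k}\gamma_t.$$

For $t\notin J$, Lemma 2(i) gives $p_{t,k}\le(e/6)^k\le1/N$. Thus $\sum_tp_{t,k}\le P+1\le3P$. For $t\in J$, (7.6) gives $\gamma_t\sqrt k\le C\sqrt L$. Consequently, (7.7) and then (7.5) yield

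$$kA^2\le CL^2P\le CL^2(n/k)^sA.$$

The sum of $a_t$ over $2k\le\nu_t<4k$ is at most $8kA$, and hence at most $CL^2(n/k)^s$. Adding over the at most $CL$ relevant values $k=2^ik_1$, we obtain

$$\sum_{\nu_t\ge2k_1}a_t\nu_t^s\le CL^3n^s.$$

In this sum $\nu_t\ge1$ and $\nu_t\ge a_t^2/(CL)$. Therefore

$$\sum_{\nu_t\ge2k_1}a_t\le CL^3n^s,\qquad\sum_{\nu_t\ge2k_1}a_t^r\le CL^{\kappa+2}n^s.\tag{7.8}$$

*Step 3: low levels.* Put

$$\mu_t=\min\Big(1,\frac{\nu_t}{2k_1}\Big),\qquad Q(z)=n^{-2s}\sum_t\mu_t^z,\quad z\ge0.$$

Let $1\le k\le\min(n,k_1)$. Lemma 2(i) gives $(\mu_t/2)^k\le p_{t,k}\le(2k_1\mu_t)^k$, so (7.7) implies

$$\sum_t\gamma_t\mu_t^k\le(CL)^kn^s\sqrt{Q(k)}.\tag{7.9}$$

By (7.5), $\gamma_t\ge\sigma^{-\kappa}n^{-s}\mu_t^s$. Hence $Q(k+s)\le D^k\sqrt{Q(k)}$, where $D=CL\ge1$. The function

$$y(z)=\log Q(z)-2z\log D$$

is convex by Hölder's inequality, and it satisfies

$$y(0)\le\log\Gamma,\qquad y(k+s)\le y(k)/2.\tag{7.10}$$

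We claim that $y(k)\le\omega_ky(0)$ for $1\le k\le\min(n,k_1)$. By convexity and (7.10),

$$y(1)\le\frac s\kappa y(0)+\frac1\kappa y(\kappa)\le\frac s\kappa y(0)+\frac{y(1)}{2\kappa}.$$

Thus $y(\kappa)\le y(1)/2\le(s/r)y(0)$. Convexity on $[0,\kappa]$ now proves the claim for $k\le\kappa_0$. For $k>\kappa_0$, (7.1) and (7.10) give

$$2y(k)\le fy(k-\kappa_0)+(1-f)y(k-\kappa_0+1).$$

The claim follows from (3.3) by induction. When $\kappa_0=1$, one first moves the last term to the left.

We have shown that $Q(k)\le D^{2k}\Gamma^{\omega_k}$. If $\nu_t<2k_1$, then $a_t^k\le(2k_1)^k\gamma_t\mu_t^k$. So (7.9) gives

$$\sum_{\nu_t<2k_1}a_t^k\le(CL^3)^kB_k,\qquad1\le k\le\min(n,k_1).\tag{7.11}$$

*Step 4: conclusion.* Take the constant in $\Lambda$ large enough. The vector $a/\Lambda$ satisfies (3.4) by (7.6). It satisfies (3.6) by (7.8), because $a_t>\Lambda$ implies $\nu_t\ge2k_1$.

It remains to check (3.5) when $\Gamma>1$. For $k\le\min(n,k_1)$, (7.8) and (7.11) give

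$$\sum_t\min(a_t/\Lambda,1)^k\le CL^3B_k/\Lambda.\tag{7.12}$$

For $k_1<k\le n$, the left-hand side is at most its value at $k_1$. Lemma 1 gives $\omega_{k_1}\log\Gamma\le2^{1-4L/\kappa}L\le C$, so that $B_{k_1}\le Cn^s\le CB_k$. Hence (7.12) holds for all $k\le n$, with a larger constant. This implies (3.5). $\square$

PROOF OF THEOREM 2. On the event (4.1), put $\varepsilon=e_0(\hat h)/(\sigma\Lambda)<1$. Then $\varepsilon\le n_0^{-\kappa/r}$. After relabeling the sources, Assumption C and $\rho_t\ge1$ give $\varepsilon^{\rho_t}\le e_t(\hat h)/\Lambda$. The set $\mathcal K$ is invariant under permutations and stable under decreasing coordinates. Therefore $\varepsilon\le\varepsilon^*$. $\square$

PROOF OF THEOREM 3. For finite measures on a finite set, let $H^2(\mu,\mu')=\sum(\sqrt\mu-\sqrt{\mu'})^2$. The function $H$ is a metric. Its square is homogeneous, subadditive under sums of measures, and at most $\sum(\mu-\mu')^2/\mu'$. For probability measures, $H^2$ is also subadditive under products, and $H$ bounds the total variation distance [Tsybakov (2009), Section 2.4].

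Constants $C$ in this proof depend only on $\kappa$. We will choose first a small $\eta\le1/4$ and then a large $M$, both depending only on $\kappa$.

*Step 1: two-point tasks.* Three distinct classifiers cannot be pairwise complementary. Hence there are $h_+,h_-\in\mathcal H$ that agree at a point $x_0$ and differ at a point $x_1$.

A *type* is a pair $(q,e)$ with $0<q^\kappa/2\le e\le q\le1/2$. It defines one distribution for each sign $\pm$:

- $X=x_1$ with probability $q$, and $X=x_0$ otherwise;
- at $x_0$, the label is $h_+(x_0)$;
- at $x_1$, the label is $h_\pm(x_1)$ with probability $(1+e/q)/2$.

A classifier that is wrong at $x_0$ has excess risk at least $1/2$. One that is wrong only at $x_1$ has excess risk $e$. So Assumption A holds with $h^*=h_\pm$ and $\sigma=2$. If the target has type $(q_0,\varepsilon)$, a source of type $(q,e)$ satisfies (3.2) whenever $e\ge\varepsilon^{\rho_t}$.

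We call $(q,q^\kappa/2)$ the *weak type* with mass $q$. If $W_q^\pm$ are the laws of $n$ observations from it, then

$$H^2(W_q^+,W_q^-)\le2nq(q^s/2)^2\le nq^r.\tag{7.13}$$

*Step 2: scaling.* Put

$$\varepsilon_1=\varepsilon^*/2,\qquad a_t=n\varepsilon_1^{\rho_t}/M,\qquad\varepsilon=\varepsilon_1/(8M).$$

Then $\varepsilon^{\rho_t}\le a_t/(8n)$. Since $Ma\in\mathcal K$,

$$\sum_ta_t\le B_1/M,\qquad\sum_{a_t>1}a_t^r\le n^s/M.\tag{7.14}$$

If $\Gamma>1$, we also have

$$\sum_{a_t\le1}a_t^k\le2B_k/M,\qquad1\le k\le n.\tag{7.15}$$

Indeed, the terms with $Ma_t\le1$ contribute at most $B_k/M$. The others satisfy $a_t^k\le(Ma_t)^r/M$ and contribute at most $n^s/M$.

Give the target the weak type with mass $(2\varepsilon)^{1/\kappa}$, which is at most $1/2$ for large $M$. As in (7.13), its sample contributes at most $n_0(2\varepsilon)^{r/\kappa}\le1/M$ to $H^2$.

For the sources we build a list of types with weights summing to $N$. Let

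$$\tau_*=\Gamma^{-1/r}=n(nN)^{-1/r}.$$

The *background type* is the weak type with mass $\eta\tau_*/n$. Its second coordinate is $e_*=\eta^\kappa B_1/(2nN)$. Call an index $t$ *active* if $a_t/(8n)>e_*$. By (7.14), there are at most $N/(4\eta^\kappa M)\le\eta N/32$ active indices, for large $M$.

Each active index will receive its own type, with weight 32 and with $e\ge a_t/(8n)$. We add weak types to conceal these. For any part of the list, $\mu^\pm$ denotes the weighted sum of the laws of $n$ observations.

*Step 3: concealing the large coordinates.* This step treats all active indices if $\Gamma\le1$, and those with $a_t>1$ if $\Gamma>1$. For $i\ge0$ let

$$\tau_i=2^i\max(\tau_*,1),\qquad N_i=n^{2s}\tau_i^{-r}\le N.$$

Let $S_i$ consist of the indices for which $i$ is the smallest integer with $a_t^2\le\tau_i$. We only consider nonempty $S_i$. Note that $S_0$ is empty if $\Gamma>1$, and that $a_t^2>\tau_i/2\ge1$ on $S_i$ for $i\ge1$. Since $\tau_*\le n$ and (7.14) gives $a_t^2\le n$, we have $\tau_i\le2n$.

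Put $\pi_0=1$ and $\pi_i=Mn^{-s}\sum_{t\in S_i}a_t^r$ for $i\ge1$, so that $\sum_i\pi_i\le2$. Let $w_i=\eta\pi_iN_i$. For large $M$,

$$\sum_{t\in S_i}\frac{a_t}{\sqrt{\tau_i}}\le\frac{C\pi_i\sqrt{N_i}}M,\qquad32|S_i|\le w_i.\tag{7.16}$$

For $i=0$, this follows from (7.14), the identity $B_1^2/\tau_*=N=N_0$, and the count of active indices. For $i\ge1$, the first sum is at most

$$|S_i|\le(\tau_i/2)^{-r/2}\sum_{t\in S_i}a_t^r=2^{r/2}\pi_i\sqrt{N_i}/M.$$

As $S_i$ is nonempty, this also forces $N_i\ge1$, and the second bound follows.

Add to the list the weak type with mass $q=\tau_i/(4n)$ and weight $w_i$. Give each $t\in S_i$ the type

$$\big(q,\ q^\kappa/2+a_t/(8n)\big).$$

This is a valid type, since its ratio $e/q$ equals $q^s/2+a_t/(2\tau_i)\le1$. Let $G_t^\pm$ be its sample laws. For one observation, its chi-square divergence from the weak type of the same sign is

$$\frac{q(a_t/(2\tau_i))^2}{1-q^{2s}/4}\le\frac{a_t^2}{12n\tau_i}.$$

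Hence $\chi^2(G_t^\pm,W_q^\pm)\le\exp(a_t^2/(12\tau_i))-1\le a_t^2/\tau_i$.

This part of the list has $\mu^\pm=w_iW_q^\pm+32\sum_{t\in S_i}G_t^\pm$, with total weight $w\in[w_i,2w_i]$. Minkowski's inequality and (7.16) give

$$H^2(\mu^\pm,wW_q^\pm)\le\frac1w\Big(32\sum_{t\in S_i}\frac{a_t}{\sqrt{\tau_i}}\Big)^2\le\frac{C\pi_i}{\eta M^2}.$$

By (7.13), $H^2(wW_q^+,wW_q^-)\le2w_i/N_i=2\eta\pi_i$. Apply the triangle inequality and sum over $i$. The types introduced in this step contribute at most $C(\eta+\eta^{-1}M^{-2})$ to $H^2$. The weak types added here have total weight at most $2\eta N$.

*Step 4: concealing the small coordinates.* This step is needed only if $\Gamma>1$. Give each active index with $a_t\le1$ the noiseless type $q=e=a_t/(8n)$.

For $k=1,\dots,n$, Lemma 1 provides a supporting line

$$\ell_k(z)=\omega_k-\xi_k(z-k)\le\varphi(z),\qquad0\le\xi_k\le1/r.$$

Put $\theta_k=\Gamma^{-\xi_k}\in[\tau_*,1]$. Add the weak type with mass $\theta_k/(2n)$ and weight

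$$u_k=\eta2^{-k}n^{2s}\Gamma^{\ell_k(0)}\le\eta2^{-k}N.$$

Since $\ell_j(j)=\omega_j$ and $\ell_k(j+s)\le\varphi(j+s)=\omega_j/2$, we have

$$u_j\theta_j^j=\eta2^{-j}B_j^2,\qquad n^{-s}\sum_ku_k\theta_k^{j+s}\le\eta B_j,\qquad1\le j\le n.\tag{7.17}$$

Consider a sequence of $n$ labeled observations, exactly $j$ of which are at $x_1$. Under the type $(q,e)$, its probability is $(1-q)^{n-j}q^j$ times a product of $j$ factors $(1\pm e/q)/2$. Changing the sign changes this probability by at most $jq^j(e/q)$. Thus the measures $\mu^\pm$ of this step agree at the sequence if $j=0$. For $j\ge1$, (7.15) and (7.17) give, when $M\ge64/\eta$,

$$|\mu^+-\mu^-|\le jn^{-j}(64/M+\eta)B_j\le2j\eta n^{-j}B_j.$$

The $j$th weak type has $(1-q)^n\ge1/2$ and $e/q\le1/2$. Its contribution alone shows that, at the same sequence,

$$\mu^-\ge\frac{u_j}2\Big(\frac{\theta_j}{8n}\Big)^j=\frac\eta2B_j^2(16n)^{-j}.$$

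There are at most $(2n)^j/j!$ such sequences. Therefore

$$H^2(\mu^+,\mu^-)\le8\eta\sum_{j\ge1}\frac{j^2\,32^j}{j!}\le C\eta.$$

*Step 5: the prior.* The weights assigned so far sum to at most $4\eta N\le N$. Give the remaining weight to the background type. By (7.13), it contributes at most $Nn(\eta\tau_*/n)^r\le\eta$ to $H^2$. Every weak type in the list has mass at least $\eta\tau_*/n$, so every type in the list has $e\ge e_*$.

Choose the sign uniformly. Draw the types of the $N$ sources independently, with probabilities proportional to the weights. Given the sign, the source samples are i.i.d. with law $\mu^\pm/N$, where $\mu^\pm$ now refers to the whole list. The squared Hellinger distance between the two laws of all the data is thus at most

$$H^2(\mu^+,\mu^-)+1/M\le C\big(\eta+\eta^{-1}M^{-2}+M^{-1}\big).$$

Choose $\eta$ and then $M$ to make this at most $1/16$. The total variation distance is then at most $1/4$. Hence every estimator is wrong at $x_1$, and so has $e_0\ge\varepsilon$, with probability at least $3/8$.

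It remains to check membership in $\mathcal P(\kappa,\rho)$. Order the active indices by decreasing $a_t$. The number of sources whose type comes from one of the first $i$ indices is binomial with mean $32i$. By Chernoff's bound, it is smaller than $i$ with probability at most $e^{-4i}$. These probabilities sum to less than $1/8$.

Outside these events, assign the $i$th active index to the source with the $i$th largest value of $e$. Assign the inactive indices to the remaining sources. The source receiving index $t$ then has $e\ge a_t/(8n)\ge\varepsilon^{\rho_t}$, so the tasks belong to $\mathcal P(\kappa,\rho)$.

Consequently, some member of this class has $\mathbf P(e_0(\tilde h)\ge\varepsilon)\ge3/8-1/8$. Since $\varepsilon=\varepsilon^*/(16M)$, the theorem follows. $\square$

PROOF OF COROLLARIES 1 AND 2. The vector in (5.1) has $m$ coordinates equal to $a=n\varepsilon^{\rho_*}$, and its other coordinates vanish.

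If $m\le n^s$, then (3.5) is redundant and the other constraints read

$$a\le\min\{B_1/m,\ (n^s/m)^{1/r}\}.$$

If $\sqrt N\le n^s<m$, then $\Gamma\le1$ and $B_1/m<1$, so only $a\le B_1/m$ remains. Both cases give (6.1).

In Corollary 2, we eventually have $m>n^s$. The constraints then read $a\le1$ and $a\le(B_k/m)^{1/k}$ for $1\le k\le n$. As $B_k\asymp N^{\omega_k/2}$, this gives (6.2). $\square$

REMARK 2. Pooling cannot improve on (3.4). In the setting of Section 6, let $\kappa>1$, $m\le N/2$ and $nN\to\infty$. Take $N-m$ weak sources with mass $(nN)^{-1/r}$, and $m$ noiseless sources with $e=\min\{1/2,B_1/(nm)\}$. Let the target be noiseless with mass $e^{1/\rho_*}/2$.

Consider the number of correct labels at $x_1$ minus the number of incorrect ones. The noiseless sources contribute at most $2B_1$ with probability at least $1/2$. The weak sources contribute an independent sum of bounded terms, with mean at most $B_1/2$ and variance of order $B_1^2\to\infty$. By the central limit theorem, the total is negative with probability bounded away from zero. Pooling then has target excess risk of order $e^{1/\rho_*}$. Under the condition of Corollary 1, this is of larger order than $\varepsilon^*$ whenever $m=o(\sqrt N)$ and $\varepsilon^*\to0$.
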